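\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dmin}{d_{\min}}

\begin{document}

\title[Graphs determined by their Tutte polynomials]
{Colorings, small cuts, and $2^{(1-o(1))\binom N2}$ graphs determined by their Tutte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

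\begin{abstract}
The chromatic polynomial of hypergraphs may be twisted by the edge-counting character of the cointeracting bialgebra. This gives a polynomial in two variables, which for graphs is a form of the Tutte polynomial. B.~Bollob\'as, L.~Pebody and O.~Riordan conjectured that it determines almost every graph.

We prove the conjecture on the logarithmic scale: $2^{(1-o(1))\binom N2}$ graphs on $N$ vertices are determined by their Tutte polynomials. In fact almost every graph on $N$ vertices acquires this property after changing edges at only $\lceil N^{9/10}\rceil$ of its vertices. Moreover every graph on $n$ vertices is an induced subgraph of such a graph on $(2+o(1))n$ vertices.
\end{abstract}

\keywords{Tutte polynomial, Tutte uniqueness, chromatic polynomial, hypergraph, random graph, Mahler measure}
\subjclass[2020]{Primary: 05C31; Secondary: 05C60, 05C80, 16T30}
\maketitle

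\section{Introduction}

We show that the number of graphs determined by their Tutte polynomials has the same leading exponent as the number of all graphs.

K.~Ebrahimi-Fard and G.~Fl{\o}ystad \cite{EF} make hypergraphs into a double bialgebra in the sense of L.~Foissy \cite{Fo}, and identify its unique morphism to $\QQ[x]$ as the chromatic polynomial. They get three more polynomials by duality and complementation, and one of their motives is to tell apart graphs which the chromatic polynomial confuses. Behind this lies a basic problem: how much of a graph do its canonical polynomials remember?

The cointeraction itself refines the chromatic polynomial, since characters act on it. The character counting edges produces a polynomial $Z_h(x,y)$, which for a connected graph is equivalent to the Tutte polynomial. A graph is \emph{Tutte-unique} if every graph without isolated vertices and with the same Tutte polynomial is isomorphic to it.

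\begin{example}
Every tree on $N$ vertices has $Z=x(x+y-1)^{N-1}$. So no tree with $N\geq 4$ is Tutte-unique. Complete graphs, on the other hand, are Tutte-unique.
\end{example}

In 2000 B.~Bollob\'as, L.~Pebody and O.~Riordan \cite{BPR} conjectured that almost all graphs are Tutte-unique, and even that almost all are determined by their chromatic polynomials. Tutte uniqueness has been established one family at a time: for wheels, ladders, squares of cycles, hypercubes, complete multipartite graphs other than stars, and more, see \cite{MN,Noy,BM}. The families known to us have subexponentially many members on $N$ vertices. The complete multipartite graphs, for instance, number $e^{O(\sqrt N)}$, while there are $2^{(1-o(1))\binom N2}$ graphs in all.

Call a simple graph on $n$ vertices \emph{balanced} if all its degrees differ from $n/2$ by at most $\sqrt n\log n$. Almost all graphs are balanced.

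\begin{main}
Let $n$ be sufficiently large and $N\geq n+n^{9/10}$. Every balanced graph on $n$ vertices is an induced subgraph of a simple Tutte-unique graph $G$ on $N$ vertices. Furthermore every hypergraph $h$ with $Z_h=Z_G$ is isomorphic to $G$.
\end{main}

This has the following consequences, Corollaries \ref{cor:count} and \ref{cor:every}:
\begin{itemize}
\item Almost every graph on $N$ vertices can be made Tutte-unique by changing edges at only $\lceil N^{9/10}\rceil$ vertices.
\item For large $N$ there are at least $2^{\binom N2-2N^{19/10}}$ isomorphism classes of simple Tutte-unique graphs on $N$ vertices.
\item \emph{Every} simple graph on $n$ vertices is an induced subgraph of a Tutte-unique graph on $(2+o(1))n$ vertices.
\end{itemize}
We do not prove the conjecture of \cite{BPR} itself, which asks that the proportion of Tutte-unique graphs tend to $1$.

\medskip
The proof reads the graph off its polynomial. For a graph of large minimum degree, the Tutte polynomial counts small sets of vertices by the number of edges meeting them. We attach to the given graph a clique whose vertices have the lowest degrees. Each pair of original vertices, together with the subsets of the clique, then contributes a monomial in $y$ and two rational functions of $x$ and $y$. The monomial identifies the pair and tells if it is an edge. Three functions of two variables are algebraically dependent, but we arrange that every relation between them has huge coefficients, so the monomials can be recovered from their sum. A few marker vertices force any graph with the same polynomial to contain the same clique, attached in the same way.

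\medskip
The sections are as follows. Section \ref{sec:Z} defines $Z_h$ and relates it to the Tutte polynomial. Section \ref{sec:cuts} extracts the counts of small vertex sets. Section \ref{sec:indep} treats the two rational functions. Section \ref{sec:constr} constructs the graph $G$, and Section \ref{sec:recon} recovers it from its polynomial. Section \ref{sec:last} derives the consequences and ends with some questions.

\section{Counting colorings by monochromatic edges}\label{sec:Z}

We recall the extraction-contraction coproduct and the two-variable polynomial it gives. The facts in this section are standard.

\subsection{Twisting the chromatic polynomial}
As in \cite{EF}, a hypergraph $h=(E,V)$ assigns to each edge $e\in E$ a subset of $V$. Here $E$ and $V$ are finite and the subsets are non-empty. For $F\subseteq E$ let $V/F$ be the set of connected components of $(F,V)$, and let $F^c=E\setminus F$. The extraction-contraction coproduct is
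\[ \delta(E,V)=\sum_{F\subseteq E}(F,V)\otimes(F^c,V/F). \]
The chromatic polynomial $\chi_h(x)$ counts the colorings of $V$ by $x$ colors without monochromatic edges, see \cite[Sections 4 and 6]{EF}.

\begin{definition}
Let $\lambda$ be the character $(E,V)\mapsto y^{|E|}$. We put
\[ Z_h(x,y)=(\lambda\otimes\chi)\,\delta(h)=\sum_{F\subseteq E}y^{|F|}\chi_{F^c,V/F}(x). \]
\end{definition}

For a partition $\pi$ of $V$, let $|\pi|$ be its number of blocks, and $\cut(\pi)$ the number of edges contained in no block. Write $(x)_j=x(x-1)\cdots(x-j+1)$. Then
\begin{equation}\label{eq:Z}
Z_h(x,y)=\sum_\pi (x)_{|\pi|}\,y^{|E|-\cut(\pi)}=\sum_{F\subseteq E}(y-1)^{|F|}x^{|V/F|}.
\end{equation}
Indeed, for a positive integer $x$, each expression counts all maps $V\to\{1,\dots,x\}$, with a factor $y$ for each monochromatic edge.

\subsection{The Tutte polynomial}
For a connected graph on $N$ vertices, the last sum in \eqref{eq:Z} gives
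\begin{equation}\label{eq:T}
Z_G(x,y)=x(y-1)^{N-1}\,T_G\Big(\frac{x+y-1}{y-1},\,y\Big),
\end{equation}
where $T_G$ is the Tutte polynomial.

\begin{lemma}\label{lem:simple}
Let $G$ be a simple $2$-connected graph on $N\geq3$ vertices.
\begin{itemize}
\item[a)] A hypergraph $h$ with $Z_h=Z_G$ is a simple graph on $N$ vertices.
\item[b)] If a graph $G'$ without isolated vertices, possibly with loops and multiple edges, has $T_{G'}=T_G$, then $Z_{G'}=Z_G$.
\end{itemize}
\end{lemma}

\begin{proof}
a) In the last sum of \eqref{eq:Z}, the terms with $|F|=0$ give $|V|=N$. Those with $|F|=1$ show that each edge has two vertices, and those with $|F|=2$ that no two edges are parallel.

b) The Tutte polynomial determines the size and rank of the cycle matroid, and whether it is connected, see \cite{MN}. So $G'$ is connected with $N$ vertices, and \eqref{eq:T} applies.
\end{proof}

\begin{remark}
The polynomial $Z_h$ is the partition function of the Potts model, and essentially the coboundary polynomial of H.~Crapo \cite{Cr}. For Tutte polynomials as convolutions of characters, see \cite{DFM}.
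\end{remark}

From now on all graphs are simple.

\section{Small cuts}\label{sec:cuts}

In a graph of large minimum degree, a partition with a small cut can only split off single vertices. We use this to extract from $Z_G$ a part of a more convenient polynomial.

Let $d(v)$ be the degree of a vertex and $\dmin$ the minimum degree. The \emph{level} of $v$ is $\ell(v)=d(v)-\dmin$. For $A\subseteq V$ let $\ell(A)$ be the sum of the levels in $A$, and $\nu(A)$ the number of \emph{non-adjacent} pairs in $A$. For $v\notin A$ let $\nu(v,A)$ be the number of non-neighbors of $v$ in $A$. We abbreviate $\nu(v,\{w\})$ to $\nu(v,w)$.

\begin{definition}
The \emph{weight} of $A$ is $\ell(A)+\nu(A)$, and
\[ \Phi_G(x,y)=\sum_{A\subseteq V}x^{|A|}y^{\ell(A)+\nu(A)}. \]
\end{definition}

\begin{proposition}\label{pro:window}
Let $K\geq1$, and let $G$ have $N$ vertices and $\dmin\geq N/2+2K+2$. Suppose $Z_{G'}=Z_G$. Then $G$ and $G'$ have the same degree sequence, and $x^jy^i$ has the same coefficient in $\Phi_G$ and $\Phi_{G'}$ whenever $j\leq K$ and $i\leq N/2$.
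\end{proposition}

\begin{proof}
1. Let $1\leq j\leq K$ and put $c_j=j\dmin-\binom j2$. A set $A$ of $j$ vertices gives a partition into $V\setminus A$ and $j$ singletons. Its cut is the number of edges meeting $A$, which is $c_j+\ell(A)+\nu(A)$. We claim that every other partition $\pi$ into $j+1$ blocks has $\cut(\pi)>c_j+N/2$.

Suppose all blocks have size at most $N/2$. Then each vertex has at least $2K+2$ neighbors outside its block, so $\cut(\pi)\geq(K+1)N>c_j+N/2$.

Otherwise let $a$ be the number of vertices outside the largest block, so $j+1\leq a<N/2$. These vertices form $j$ blocks, which contain at most $\binom{a-j+1}2$ pairs in total. Hence
\[ \cut(\pi)\geq a\dmin-\binom a2-\binom{a-j+1}2. \]
The right side is concave in the real variable $a$. At $a=j+1$ it equals $c_j+\dmin-j-1>c_j+N/2$. At $a=N/2$ it is at least $a(\dmin-a+1)\geq(K+1)N$. This proves the claim.

\medskip
2. So for $i\leq N/2$, the coefficient of $x^jy^i$ in $\Phi_G$ is the number of partitions with $j+1$ blocks and cut $c_j+i$. In particular $\dmin$ is the least cut of a partition into two blocks.

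By \eqref{eq:Z}, the graphs $G$ and $G'$ have equally many partitions with any given number of blocks and given cut. Each degree of $G'$ is the cut of a partition into two blocks, and so is at least $\dmin$. Therefore part 1 also applies to $G'$. It follows that the minimum degrees agree, and then so do the stated coefficients. All levels are less than $N/2$, so the case $j=1$ gives the degree sequence.
\end{proof}

\begin{remark}
That the Tutte polynomial determines the size and number of minimum cuts is a standard tool for proving Tutte uniqueness, see \cite{MN}.
\end{remark}

\section{Two almost independent functions}\label{sec:indep}

We give two rational functions whose powers, together with $y$, behave like independent variables as long as only small integer coefficients occur. Let
\[ \alpha=\frac{(1+xy^2)(1+xy^4)}{(1+xy^3)^2},\qquad \beta=\frac{(1+x)(1+xy^2)}{(1+xy)^2}. \]
For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

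\begin{proposition}\label{pro:indep}
There is a constant $\theta>1$ such that for every $s\geq1$, a non-zero $P\in\ZZ[y,X,Y]$ with $P(y,\alpha^s,\beta^s)=0$ has $\|P\|\geq\theta^{s^2}$.
\end{proposition}

\begin{proof}
After dividing by a power of $y$ we may assume $P_0=P(0,X,Y)\neq0$. The substitution $x=z/y^2$ gives
\[ \alpha=\frac{(1+z)(1+zy^2)}{(1+zy)^2},\qquad \beta=\frac{(y^2+z)(1+z)}{(y+z)^2}. \]
At $y=0$ these become $1+z$ and $(1+z)/z$, whose reciprocals add up to $1$. So if $d$ is the degree of $P_0$, the non-zero integer polynomial
\[ Q(X,Y)=(XY)^{sd}P_0(X^{-s},Y^{-s}) \]
vanishes on the line $X+Y=1$. It is a polynomial in $X^s$ and $Y^s$, and so
\[ Q=Q_1\prod_{\zeta^s=\xi^s=1}(\zeta X+\xi Y-1) \]
for some complex polynomial $Q_1$. The lexicographically leading coefficient of $Q_1$ is a non-zero integer times a root of unity.

We use the Mahler measure \cite{Ma}
\[ \mathsf M(Q)=\exp\int_0^1\!\!\int_0^1\log|Q(e^{2\pi iu},e^{2\pi iv})|\,du\,dv. \]
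It is multiplicative and at most $\|Q\|$. Jensen's formula, applied in each variable in turn, shows that the measure of a polynomial is at least the absolute value of its lexicographically leading coefficient. Thus $\mathsf M(Q_1)\geq1$. By the same formula each of the $s^2$ linear factors has measure
\[ \theta=\exp\int_0^1\log\max\{1,|1-e^{2\pi iv}|\}\,dv>1. \]
Hence $\|P\|\geq\|Q\|\geq\mathsf M(Q)\geq\theta^{s^2}$.
\end{proof}

\section{Extending a balanced graph}\label{sec:constr}

We construct the graph $G$ of the Main Theorem. First we spread out the degrees and give each vertex a binary address. Then we attach a clique which records the addresses, and two kinds of auxiliary vertices.

Throughout, $n$ is sufficiently large, $\Gamma_0$ is a balanced graph on $n$ vertices, and
\[ k=\lceil n^{0.89}\rceil. \]

\subsection{Addresses}

\begin{proposition}\label{pro:address}
The graph $\Gamma_0$ is an induced subgraph of a graph $\Gamma$, with vertex set $O$ of even cardinality $2p\leq n+k+1$, for which there are an integer $b\geq1$ with $2^b\leq n^{0.885}$ and a map $a=(a_1,\dots,a_{2b}):O\to\FF_2^{2b}$ such that:
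\begin{itemize}
\item[a)] The following numbers differ from $p$ by at most $k$: each degree $d_\Gamma(v)$, the cardinality of each set $\{v\mid a_i(v)=0\}$, and the cardinality of
\[ O_-=\{v\in O\mid d_\Gamma(v)<p\}. \]
\item[b)] If $\{v,w\}$ and $\{v',w'\}$ are distinct two-element subsets of $O$ with $a(v)+a(w)=a(v')+a(w')$, then
\[ |d_\Gamma(v)+d_\Gamma(w)-d_\Gamma(v')-d_\Gamma(w')|\geq\sqrt n. \]
\end{itemize}
\end{proposition}

\begin{proof}
We use Hoeffding's inequality \cite{Ho} in the following form. Take a sum of at most $2n$ random terms in $[-1,1]$, either independent or sampled without replacement. It deviates from its mean by more than $\sqrt n\log n$ with probability at most $2\exp(-\frac14\log^2n)$. So $O(n)$ such deviations can be avoided simultaneously.

\medskip
1. Let $V_0$ be the vertex set of $\Gamma_0$. Put $O=V_0\sqcup W$, where $|W|\in\{k,k+1\}$ makes $|O|=2p$ even. Let $f$ be the least odd integer with $2^f\geq2p$, so $2^f\leq8n$. As $f$ is odd, cubing is a bijection of the field $\FF_{2^f}$. We choose a basis of this field over $\FF_2$. Let
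\[ \rho=\lfloor0.117\log_2n\rfloor,\qquad b=f-\rho,\qquad M=n^{0.51}. \]
Then $2^b\leq16n^{0.883}\leq n^{0.885}$.

For an injection $\phi:O\to\FF_{2^f}$, let $a(v)$ consist of the last $f-2\rho$ coordinates of $\phi(v)$, followed by the $f$ coordinates of $\phi(v)^3$. For $1\leq i\leq2\rho$ let $\eta_i(v)$ be $1$ if the $i$'th coordinate of $\phi(v)$ is zero, and $-1$ otherwise. Put
\[ \omega(v)=M\sum_{i=1}^{2\rho}3^{i-1}\eta_i(v). \]
Then $M\leq|\omega(v)|\leq9^\rho M\leq n^{0.881}$, and the sign of $\omega(v)$ is $\eta_{2\rho}(v)$.

Take $\phi$ uniformly at random. Then each $a_i(v)$ and each $\eta_i(v)$ is uniformly distributed. So we may fix $\phi$ such that each of the functions $a_i$ and $\eta_{2\rho}$ takes each of its values $p+O(\sqrt n\log n)$ times, and
\begin{equation}\label{eq:sums}
\Big|\sum_{v\in V_0}\omega(v)\Big|,\ \Big|\sum_{w\in W}\omega(w)\Big|\ \leq\ n^{0.881}\sqrt n\log n.
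\end{equation}

\medskip
2. Add edges to $\Gamma_0$ independently. Two vertices of $W$ are joined with probability $\frac12$, and $v\in V_0$ is joined to $w\in W$ with probability
\[ \frac12+\frac{\omega(v)}{|W|}+\frac{\omega(w)}n=\frac12+o(1). \]
Since $\Gamma_0$ is balanced, \eqref{eq:sums} shows that the expected degree of every $v\in O$ is within $2\sqrt n\log n$ of $p+\omega(v)$. So there is an outcome $\Gamma$ with
\[ |d_\Gamma(v)-p-\omega(v)|\leq3\sqrt n\log n\leq M/4\qquad\text{for all }v\in O. \]
In particular $O_-=\{v\mid\eta_{2\rho}(v)=-1\}$, and a) follows.

\medskip
3. The number $(\omega(v)+\omega(w))/2M$ is an integer, with base three digits $(\eta_i(v)+\eta_i(w))/2\in\{-1,0,1\}$. Such an expansion is unique, so this integer determines the first $2\rho$ coordinates of $\phi(v)+\phi(w)$. Together with $a(v)+a(w)$ it therefore determines
\[ S_1=\phi(v)+\phi(w)\neq0\qquad\text{and}\qquad S_3=\phi(v)^3+\phi(w)^3. \]
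These give $\phi(v)\phi(w)=S_1^2+S_3/S_1$, and so the pair $\{v,w\}$. Thus for two pairs as in b), the sums of $\omega$ differ by at least $2M$, and the sums of degrees by at least $M$.
\end{proof}

\subsection{The graph $G$}\label{subsec:G}
Let $N\geq n+n^{9/10}$, and put
\[ s=\lceil\log n\rceil,\qquad g=s(2^b-1),\qquad t=6b+2,\qquad R=600kt^3. \]
Then $4g\leq k$, $t=O(\log n)$ and $R=o(n^{9/10})$. The graph $G$ has four kinds of vertices.

\begin{itemize}
\item The \emph{ordinary} vertices $O$.
\item The \emph{clique} $C$. It is a disjoint union of classes $C_{i,\epsilon}$, for $1\leq i\leq2b$ and $\epsilon\in\FF_2$, with
\[ |C_{i,\epsilon}|=|C_{b+i,\epsilon}|=s2^{i-1}\qquad\text{for }1\leq i\leq b. \]
The classes with $i\leq b$ form $C^+$, and the others form $C^-$. Each of these two halves has $2g$ vertices.
\item The \emph{markers} $m_X$, for $X\in\cX$. Here $\cX$ consists of the following $t-1$ subsets of $C$: the sets $C_{i,0}$, $C_{i,1}$ and $C_{i,0}\cup C_{i,1}$ for $1\leq i\leq2b$, and the set $X_0=\bigcup_iC_{i,0}$.
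\item The \emph{ballast} $U=\{u_1,u_2,\dots\}$, which brings the number of vertices up to $N$.
\end{itemize}
Note that $|U|\geq2R$ and $p\geq2R$. All pairs of vertices are adjacent, \emph{except} for:
\begin{itemize}
\item[1)] the non-adjacent pairs of $\Gamma$,
\item[2)] an ordinary vertex $v$ and a vertex of $C_{i,a_i(v)}$, for any $i$,
\item[3)] a marker $m_X$ and a vertex of $X\cup O_-$,
\item[4)] a clique vertex or marker $z$ and one of $u_1,\dots,u_{r(z)}$.
\end{itemize}
It remains to choose the integers $r(z)$.

\subsection{Levels}
We call the ordinary vertices and the markers \emph{typed} vertices. The ordinary vertices all have type $O$, and $m_X$ has type $X$. To these $t$ types we assign, bijectively, the integers
\[ 4t^3+j+2tj^2,\qquad 0\leq j<t. \]
They are written $\sigma_O$ and $\sigma_X$, and we let $\sigma_O$ be the largest. They lie in $[4t^3,6t^3)$. The sum of the integers with indices $j$ and $j'$ determines $j+j'$ and $j^2+j'^2$. So for multisets $\tau$ of at most two types, the sums $\sigma(\tau)$ of the assigned integers are all distinct.

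The rules 1)--3) give each vertex outside $U$ a number of non-neighbors within $3k$ of $p$, by Proposition \ref{pro:address}a). Put
\[ D=p+100k\sigma_O. \]
We choose $r(z)$ such that the total number of non-neighbors is $D$ for $z\in C^-$, is $D-2$ for $z\in C^+$, and is $D-100k\sigma_X$ for $z=m_X$. Then $0\leq r(z)\leq R\leq|U|$, so the choice is possible.

\begin{lemma}\label{lem:levels}
The graph $G$ has $\dmin\geq N/2+99k$. Its levels are:
\begin{itemize}
\item $0$ on $C^-$, and $2$ on $C^+$,
\item $100k\sigma_X$ for the marker $m_X$,
\item within $3k$ of $100k\sigma_O$ on $O$,
\item at least $D-2k\geq2R$ on $U$.
\end{itemize}
Moreover:
\begin{itemize}
\item[a)] If $v\in O_-$ and $w\in O\setminus O_-$, then $\ell(v)+2\leq\ell(w)$.
\item[b)] For two distinct pairs in $O$ with the same sum of addresses, the sums of levels differ by at least $2$.
\end{itemize}
\end{lemma}

\begin{proof}
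A ballast vertex has at most $|C|+t\leq2k$ non-neighbors. So the largest number of non-neighbors is $D$, and the level of a vertex is $D$ minus its number of non-neighbors. This gives the list. From $N/2\geq p+R$ and $D\leq p+R-100k$ we get $\dmin=N-1-D\geq N/2+99k$.

Up to a common additive constant, $\ell(v)$ is $d_\Gamma(v)-(t-1)$ on $O_-$ and $d_\Gamma(v)$ on $O\setminus O_-$. This gives a). Part b) follows from Proposition \ref{pro:address}b), as $\sqrt n-2t\geq2$.
\end{proof}

\begin{remark}
Naming vertices by their adjacencies to vertices of extreme degree is the idea behind the canonical labeling of random graphs by L.~Babai, P.~Erd\H{o}s and S.~Selkow \cite{BES}. The two devices for getting distinct pairwise sums are classical. Cubes in characteristic two come from BCH codes, see B.~Lindstr\"om \cite{Li}, and squares are used by P.~Erd\H{o}s and P.~Tur\'an \cite{ET}.
\end{remark}

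\section{Recovering the graph from its polynomial}\label{sec:recon}

We now show that the graph $G$ of Section \ref{sec:constr} is determined by $Z_G$.

\begin{theorem}\label{thm:recon}
A graph $G'$ with $Z_{G'}=Z_G$ is isomorphic to $G$.
\end{theorem}

The proof is completed in Subsection \ref{subsec:end}. By Lemma \ref{lem:levels} we may apply Proposition \ref{pro:window} with $K=k+2$. So we identify the vertex sets of $G$ and $G'$ such that each vertex has the same degree, and hence the same level, in both. We remain free to permute vertices of equal level in $G'$. Primed symbols refer to $G'$.

\subsection{Separating the types}

\begin{lemma}\label{lem:sector}
The set $C$ is a clique in $G'$. For each multiset $\tau$ of one or two types, the polynomial
\[ \Phi_\tau=\sum_S y^{\ell(S)+\nu(S)}\prod_{c\in C}\big(1+xy^{\ell(c)+\nu(c,S)}\big) \]
is the same for $G$ and $G'$. The sum is over the sets $S$ of typed vertices whose multiset of types is $\tau$.
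\end{lemma}

\begin{proof}
In both graphs, the two-element sets of weight at most $5$ are exactly the pairs in $C$. Adding up their weights we get $\nu'(C)=\nu(C)=0$.

The following holds in both graphs. Let $A$ be a set of vertices. Suppose $A\setminus C$ consists of at most two typed vertices, with multiset of types $\tau$. Then $|A|\leq k+2$, and the weight of $A$ differs from $100k\sigma(\tau)$ by at most $6k+1+4|C|\leq11k$. These ranges are disjoint for distinct $\tau$. They lie below $2R-100k$, since $\sigma(\tau)\leq12t^3-2$. Any other set $A$ contains a ballast vertex or three typed vertices, and has weight at least $2R-9k$.

Since $C$ is a clique, $x^{|\tau|}\Phi_\tau$ is thus the part of $\Phi$ whose $y$-exponents are within $11k$ of $100k\sigma(\tau)$. As $2R\leq N/2$, Proposition \ref{pro:window} shows that this part is the same for the two graphs.
\end{proof}

\subsection{The markers and the clique}

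\begin{lemma}\label{lem:markers}
After permuting vertices within $C^+$ and within $C^-$, the graphs $G$ and $G'$ agree on the union of $C$ and the markers.
\end{lemma}

\begin{proof}
For $X\in\cX$, let $X'$ be the set of non-neighbors of $m_X$ in $C$, in the graph $G'$. If $\tau$ consists of one or two distinct marker types, $\Phi_\tau$ has a single summand. By factoring it we recover the initial power of $y$, and the multiset of exponents $\ell(c)+\nu(c,S)$.

For $\tau=\{X\}$, counting the exponents $1$ and $3$ gives $|X'\cap C^\pm|=|X\cap C^\pm|$. For $\tau=\{X,Y\}$, the initial power shows that $m_X$ and $m_Y$ are adjacent in $G'$. Counting the odd exponents gives the cardinality of the symmetric difference of $X'$ and $Y'$, and so $|X'\cap Y'|=|X\cap Y|$.

Thus the sets $C'_{i,\epsilon}$ are pairwise disjoint, have the right cardinalities, and lie in the right halves of $C$. After a permutation, $C'_{i,\epsilon}=C_{i,\epsilon}$. Every $X\in\cX$ is a union of classes, so the intersection numbers now give $X'=X$.
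\end{proof}

\begin{lemma}\label{lem:half}
In $G'$, as in $G$, each ordinary vertex has exactly $g$ non-neighbors in $C^-$ and exactly $g$ in $C^+$.
\end{lemma}

\begin{proof}
Let the two numbers in $G'$ be $g+i(v)$ and $g+j(v)$. In $G$ the product over $C$ in $\Phi_{\{O\}}$ is the same for all $v$. Divide $\Phi'_{\{O\}}=\Phi_{\{O\}}$ by this product and put $y=\frac12$. We get that
\[ \sum_{v\in O}2^{-\ell(v)}\Big(\frac{1+x/2}{1+x}\Big)^{i(v)}\Big(\frac{1+x/8}{1+x/4}\Big)^{j(v)} \]
is constant in $x$. Each of the two fractions is finite and positive at the zero and at the pole of the other. If some $i(v)$ or $j(v)$ is non-zero, some term has a pole at one of $-1,-2,-4,-8$. The terms with the highest pole order at that point have leading coefficients of the same sign. So the sum has a pole, a contradiction.
\end{proof}

\subsection{The addresses}
Let $z$ be a typed vertex and $v\neq z$ an ordinary vertex, in either graph. Consider one of the halves $C^\pm$, and let $l$ be its level. Suppose $z$ has $q$ non-neighbors in this half, of which $\kappa$ are also non-neighbors of $v$. By Lemma \ref{lem:half}, for $S=\{z,v\}$ this half contributes the factor
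\[ (1+xy^l)^{g-q+\kappa}\,(1+xy^{l+1})^{g+q-2\kappa}\,(1+xy^{l+2})^{\kappa}. \]
So if $\kappa_\pm(z,v)$ is the number of common non-neighbors of $z$ and $v$ in $C^\pm$, then
\begin{equation}\label{eq:pair}
\prod_{c\in C}\big(1+xy^{\ell(c)+\nu(c,\{z,v\})}\big)=\psi\cdot\alpha^{\kappa_+(z,v)}\beta^{\kappa_-(z,v)}.
\end{equation}
Here $\alpha$ and $\beta$ are as in Section \ref{sec:indep}. By Lemmas \ref{lem:markers} and \ref{lem:half}, the non-zero rational function $\psi$ depends only on the type of $z$, and is the same for $G$ and $G'$.

\begin{lemma}\label{lem:addr}
In $G'$ the ordinary non-neighbors of each marker are exactly the vertices of $O_-$. There is a map $a':O\to\FF_2^{2b}$ such that in $G'$ the non-neighbors of $v\in O$ in $C$ form the set $\bigcup_iC_{i,a'_i(v)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sector} for $\tau=\{X,O\}$ and \eqref{eq:pair}, the sum
\begin{equation}\label{eq:mO}
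\sum_{v\in O}y^{\ell(v)+\nu(m_X,v)}\,\alpha^{\kappa_+(m_X,v)}\beta^{\kappa_-(m_X,v)}
\end{equation}
is the same for the two graphs. At $x=0$ it equals
\[ \sum_{v\in O}y^{\ell(v)}+(y-1)\sum_{v\in O}\nu(m_X,v)\,y^{\ell(v)}. \]
So the ordinary non-neighbors of $m_X$ have the same multiset of levels in the two graphs. By Lemma \ref{lem:levels}a), the only subset of $O$ with this multiset of levels is $O_-$.

Let $X\neq X_0$. Then $X$ lies in one half of $C$, so only one of $\alpha$ and $\beta$ occurs in \eqref{eq:mO}. Its powers are linearly independent over $\QQ(y)$, and terms with the same power cannot cancel. Hence every value $\nu'(v,X)$ for $v\in O$ is also a value $\nu(w,X)$ for some $w\in O$.

For $X=C_{i,\epsilon}$ this says that in $G'$ each $v$ is non-adjacent to all or none of $C_{i,\epsilon}$. For $X=C_{i,0}\cup C_{i,1}$ it says that $v$ is non-adjacent to exactly half of this union. So $v$ is non-adjacent to exactly one of the two classes, which defines $a'_i(v)$.
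\end{proof}

\subsection{The edges between ordinary vertices}
To $e\in\FF_2^{2b}$ associate the exponents
\[ I(e)=\sum_{i\leq b,\ e_i=0}2^{i-1},\qquad J(e)=\sum_{i\leq b,\ e_{b+i}=0}2^{i-1}, \]
which determine $e$, and put $\mu(e)=\alpha^{sI(e)}\beta^{sJ(e)}$. Since $s\geq\log n$ and $n$ is large, $\theta^{s^2}>4n^2$. So Proposition \ref{pro:indep}, applied to the difference of two sums, gives:

\medskip
\noindent$(*)$ \emph{Two multisets, each of at most $2n^2$ pairs $(j,e)\in\ZZ_{\geq0}\times\FF_2^{2b}$, are equal if they give the same sum $\sum y^j\mu(e)$.}

\begin{lemma}\label{lem:edges}
After permuting ordinary vertices of equal level, $G$ and $G'$ agree outside $U$.
\end{lemma}

\begin{proof}
1. For $X=X_0$, the sum \eqref{eq:mO} is $\sum_vy^{\ell(v)+\nu(m_X,v)}\mu(a(v))$ for $G$. For $G'$ it is the same expression with $a'$ in place of $a$. By $(*)$ the multisets of pairs
\[ \big(\ell(v)+\nu(m_X,v),\,a(v)\big)\qquad\text{and}\qquad\big(\ell(v)+\nu(m_X,v),\,a'(v)\big) \]
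coincide. By Lemma \ref{lem:levels}a) the first entry determines $\ell(v)$. So after a permutation of $O$ preserving levels we have $a'=a$. Such a permutation preserves $O_-$. The two graphs now agree on all pairs outside $U$, except possibly on pairs in $O$.

\medskip
2. Two ordinary vertices $v$ and $w$ have $|C_{i,0}|$ common non-neighbors in $C_{i,0}\cup C_{i,1}$ if $a_i(v)=a_i(w)$, and none otherwise. So by \eqref{eq:pair} and Lemma \ref{lem:sector} for $\tau=\{O,O\}$, the sum
\[ \sum_{\{v,w\}\subseteq O}y^{\ell(v)+\ell(w)+\nu(v,w)}\,\mu\big(a(v)+a(w)\big) \]
is unchanged when $\nu$ is replaced by $\nu'$. It has at most $2n^2$ terms. By $(*)$, for each pair $\{v,w\}$ there is a pair $\{v_1,w_1\}$ with the same sum of addresses and with
\[ \ell(v)+\ell(w)+\nu'(v,w)=\ell(v_1)+\ell(w_1)+\nu(v_1,w_1). \]
The two sums of levels differ by at most $1$, so the pairs are equal by Lemma \ref{lem:levels}b). Hence $\nu'(v,w)=\nu(v,w)$.
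\end{proof}

\subsection{The ballast}\label{subsec:end}
The last step is the classical fact that a $0,1$-matrix of Ferrers shape is determined by its row and column sums \cite{Ry}.

\begin{proof}[Proof of Theorem \ref{thm:recon}]
Put $r(v)=0$ for $v\in O$. The two graphs have the same degrees and agree outside $U$. So each $z\notin U$ has $r(z)$ non-neighbors in $U$, also in $G'$. In both graphs $u_j$ has $|\{z\mid r(z)\geq j\}|$ non-neighbors. These numbers add up to $\sum_zr(z)$, and so $U$ is a clique in $G'$.

Suppose by induction that $u_1,\dots,u_{j-1}$ have the same non-neighbors in the two graphs. A vertex $z$ with $r(z)<j$ then has no further non-neighbors in $U$. So the non-neighbors of $u_j$ in $G'$ lie in $\{z\mid r(z)\geq j\}$, and by their number they fill this set. Thus $G'=G$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The graph $G$ has $N$ vertices and contains $\Gamma_0$ as an induced subgraph. It is $2$-connected, since $\dmin>N/2$. Now combine Lemma \ref{lem:simple} and Theorem \ref{thm:recon}.
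\end{proof}

\section{Consequences and questions}\label{sec:last}

We derive the three statements listed in the introduction, and point to what is left open.

\subsection{Counting and embedding}

\begin{corollary}\label{cor:count}
All but a fraction $o(1)$ of the graphs on $\{1,\dots,N\}$ can be made Tutte-unique by changing only edges meeting the last $\lceil N^{9/10}\rceil$ vertices. For large $N$ there are at least $2^{\binom N2-2N^{19/10}}$ isomorphism classes of Tutte-unique graphs on $N$ vertices.
\end{corollary}

\begin{proof}
Let $n=N-\lceil N^{9/10}\rceil$. By Hoeffding's inequality, all but a fraction $o(1)$ of the graphs on $\{1,\dots,n\}$ are balanced. By the Main Theorem each of these extends to a Tutte-unique graph on $\{1,\dots,N\}$. This gives the first statement, and at least $2^{\binom n2-1}/N!$ isomorphism classes. Finally $\binom N2-\binom n2\leq N\lceil N^{9/10}\rceil$ and $\log_2N!=o(N^{19/10})$.
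\end{proof}

\begin{corollary}\label{cor:every}
Every graph on $n$ vertices is an induced subgraph of a Tutte-unique graph on $2n+O(n^{9/10})$ vertices.
\end{corollary}

\begin{proof}
By adding a bounded number of isolated vertices we may assume $n$ is large. Take two copies of the graph. Join $v$ in the first copy to $w$ in the second whenever $v$ and $w$ are distinct and non-adjacent. The result is $(n-1)$-regular on $2n$ vertices, and so is balanced.
\end{proof}

\begin{remark}
The corresponding problem for the adjacency spectrum has been approached in a similar way, by bounding from below the number of graphs it determines. I.~Koval and M.~Kwan \cite{KK} obtained the bound $e^{cN}$ for a constant $c>0$.
\end{remark}

\subsection{Questions on uniqueness}
Our graphs contain a large clique of vertices of low degree, which a random graph does not have. So the full conjecture of \cite{BPR} needs a further idea. We also use both variables of $Z_G$ in an essential way, while the chromatic polynomial is $Z_G(x,0)$.

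\begin{question}
Are $2^{(1-o(1))\binom N2}$ graphs on $N$ vertices determined by their chromatic polynomials?
\end{question}

For $r$-uniform hypergraphs with $r\geq3$, J.~Makowsky and R.~Zhang \cite{MZ} show that the chromatic polynomial almost never determines the hypergraph. The polynomial $Z_h$ has many more coefficients.

\begin{question}
For fixed $r\geq3$, are $2^{(1-o(1))\binom Nr}$ of the $r$-uniform hypergraphs without multiple edges on $N$ vertices determined by $Z_h$?
\end{question}

\end{document}
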